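\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lep}{\le_{\rm p}}
\DeclareMathOperator{\VaR}{VaR}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Peakedness of linear combinations of heavy-tailed risks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Proschan from 1965, a weighted sum of independent copies of a symmetric log-concave random variable becomes more peaked as the weights become more equal. We extend this theorem to power tails. It is enough that the ratio of the density to a Cauchy density be log-concave in the variable $\arsinh x$. If the ratio is log-convex and the density is unimodal, the inequality is reversed. This settles the problem for all Student $t$ distributions: diversification lowers Value-at-Risk at every level above $1/2$ if and only if the number of degrees of freedom is at least one. For symmetric L\'evy processes we give a necessary and sufficient condition. We also show that Value-at-Risk is a norm on linear portfolios of independent Student $t$ risks with at least two degrees of freedom.

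\textbf{Keywords}: peakedness; majorization order; Student $t$ distribution; Value-at-Risk; L\'evy processes.

\textbf{MSC2020}: 60E15; 60E07; 91G70.
\end{abstract}

\section{Introduction}

Weighted sums of independent random variables describe the return of a portfolio, the error of a linear estimator, and a participant's share of a pooled loss. In each case one wants to know whether more even weights give a less dispersed sum. Let $X_1,\dots,X_n$ be independent, identically distributed (iid) and symmetric about zero. A strong form of the desired conclusion is that
\begin{equation}\label{eq:intro}
\p\Big(\Big|\sum_{i=1}^n\theta_iX_i\Big|>t\Big)\le \p\Big(\Big|\sum_{i=1}^n\eta_iX_i\Big|>t\Big)\quad\text{for all }t>0
\end{equation}
whenever the non-negative vector $(\theta_1,\dots,\theta_n)$ is majorized by $(\eta_1,\dots,\eta_n)$; see Definition \ref{def:orders}.

\cite{Pro65} proved \eqref{eq:intro} for log-concave densities. His theorem was carried over to random vectors by \cite{OT88}, to dependent variables by \cite{CPP89}, and to non-identical distributions by \cite{Ma98}. For iid variables the assumptions of these papers come down to log-concavity, which forces the tails to decay exponentially.

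For power tails, the main results are due to \cite{Ibr05,Ibr07,Ibr09}. Inequality \eqref{eq:intro} holds for symmetric stable distributions of index at least one, and for their convolutions with log-concave distributions. It is reversed for stable distributions of index at most one. The Cauchy distribution is the case of equality. These results rest on the exact formula for sums of stable variables.

The Student $t$ family, a standard model for heavy-tailed data, is not covered by them (Remark \ref{rem:notstable}). With $\nu$ degrees of freedom, regular variation shows that diversification helps in the far tail if $\nu>1$ and hurts there if $\nu<1$ \citep{ELW09,DJSSV13}. For odd $\nu$, weighted sums have an explicit mixture representation \citep{BV08}, from which special cases of \eqref{eq:intro} can be read off. To our knowledge, it has remained open whether \eqref{eq:intro} holds for all $\nu\ge1$, and no condition on the density has been found that takes Proschan's theorem to power tails. The obvious candidates fail. Example \ref{ex:pareto} shows that neither finite moments nor any power concavity in the sense of \cite{Bor75} is enough.

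A one-sided counterpart has recently seen much progress. For several classes of infinite-mean losses, diversification makes the sum stochastically larger \citep{CEW25,CHWZ25,Mul24}; the class of \cite{Mul24} is defined by comparison with the Cauchy distribution. A related method is that of \cite{CHSZ25}, who proved such a comparison under majorization for non-negative variables whose tail function $\overline F(1/x)$ is concave. They reduce the problem to two variables, split the event according to which variable is smaller, and match the two halves. The inequality then follows from concavity in a coordinate, $1/x$, that flattens the borderline Pareto tail. Our proof for the two-sided problem \eqref{eq:intro} has a similar outline. The borderline law is now the Cauchy distribution and the coordinate is $\arsinh x$. The main work is to find a matching that is exact for the Cauchy distribution.

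Inequality \eqref{eq:intro} says that Value-at-Risk (VaR) rewards diversification at every level above $1/2$. One may further ask whether VaR is subadditive over all linear portfolios, and hence convex in the weights. This is known for elliptical vectors \citep{EMS02}, for symmetric log-concave vectors \citep{MR91,LLS05}, and for a range of symmetric convex measures \citep{Bob10}. A vector of independent Student $t$ variables is none of these: its density is not even quasi-concave.

Our results are the following.
\begin{itemize}
\item We prove \eqref{eq:intro} for a class of distributions that we call Cauchy-concave, and its reverse for the Cauchy-convex class (Theorem \ref{thm:main}). The first class has members of every tail index at least one and gives Proschan's theorem as a limiting case. Together, the two classes contain all Student $t$ distributions (Theorem \ref{thm:t}).
\item We characterize the symmetric L\'evy processes that satisfy \eqref{eq:intro} at all times (Theorem \ref{thm:levy}).
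\item We show that VaR is a norm on linear portfolios of independent Student $t$ risks with possibly different degrees of freedom, all at least two (Theorem \ref{thm:norm}). We do not settle this stronger property for $1<\nu<2$.
\end{itemize}

Section \ref{sec:2} defines the two classes and proves the main theorem. Section \ref{sec:3} treats L\'evy processes, and Section \ref{sec:4} treats Student $t$ distributions. Section \ref{sec:5} lists open questions. The appendix verifies one of the examples.

\subsection*{Notation}
We write $\R_+=[0,\infty)$, $\theta=(\theta_1,\dots,\theta_n)$ and $\eta=(\eta_1,\dots,\eta_n)$. Symmetry is always about zero. The words increasing and decreasing are used in the weak sense. A distribution is \emph{symmetric unimodal} if it is a mixture of uniform distributions on intervals $[-r,r]$, $r\ge0$. For $\alpha\in(0,1)$, let $\VaR_\alpha(X)=\inf\{x:\p(X\le x)\ge\alpha\}$.

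\section{Peakedness and a class of distributions}\label{sec:2}

\subsection{A peakedness relation}

\begin{definition}\label{def:orders}
\begin{enumerate}[(i)]
\item A vector $\theta\in\R_+^n$ is \emph{majorized} by $\eta\in\R^n_+$, written $\theta\preceq\eta$, if the two vectors have the same sum and, for each $k$, the $k$ largest entries of $\theta$ sum to at most the $k$ largest entries of $\eta$.
\item A symmetric random variable $U$ is \emph{more peaked} than a symmetric random variable $V$, written $U\lep V$, if $\p(|U|>t)\le\p(|V|>t)$ for all $t>0$.
\end{enumerate}
\end{definition}

We say that a symmetric distribution has property \eqref{eq:P} if iid variables $X_1,X_2,\dots$ with this distribution satisfy
\begin{equation}\label{eq:P}\tag{P}
\sum_{i=1}^n\theta_iX_i\lep\sum_{i=1}^n\eta_iX_i\quad\text{for all }n\ge2\text{ and all }\theta\preceq\eta\text{ in }\R_+^n.
\end{equation}
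It has property (RP) if the reverse inequalities hold. Thus \eqref{eq:P} means that $\VaR_\alpha(\sum_i\theta_iX_i)$ is Schur-convex in $\theta$ for every $\alpha\in(1/2,1)$, and (RP) means that it is Schur-concave.

Symmetric unimodal distributions are closed under convolution and weak limits \citep[Chapter 1]{DJ88}, and $\lep$ is preserved under weak limits. The next facts are standard. Part (i) is due to \cite{Bir48}, and part (ii) is the reduction used by \cite{Pro65} and \cite{CHSZ25}.

\begin{proposition}\label{prop:basic}
\begin{enumerate}[{\rm(i)}]
\item If $U\lep V$, and $W$ is symmetric unimodal and independent of $U$ and $V$, then $U+W\lep V+W$.
\item A symmetric unimodal distribution has property \eqref{eq:P}, or {\rm(RP)}, as soon as the corresponding inequalities hold for $n=2$.
\item Among symmetric unimodal distributions, each property is preserved under scaling, convolution and weak limits.
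\end{enumerate}
\end{proposition}
\begin{proof}
The function $x\mapsto\p(|x+W|\le t)$ is even and decreasing in $|x|$, which gives (i). If $\theta\preceq\eta$, then $\theta$ is reached from $\eta$ in finitely many steps, each of which replaces two entries by a pair that they majorize \citep[Section 1.A.3]{MOA11}. At each step the sum of the other terms is symmetric unimodal, so (ii) follows from (i). In (iii), the claim on convolution follows by applying (i) twice, and the other claims are immediate.
\end{proof}

The usual relaxations of log-concavity do not imply \eqref{eq:P}.

\begin{example}[Two-sided Pareto distribution]\label{ex:pareto}
Let $f(x)=(\kappa/2)(1+|x|)^{-\kappa-1}$ with $\kappa>1$. Then $f^{-1/(\kappa+1)}$ is convex, all moments of order below $\kappa$ are finite, and $\E|X_1|=1/(\kappa-1)$. The density of $aX_1+(1-a)X_2$ is continuous, and its value at zero is
$$
\frac{f(0)}{1-a}\,\E\Big[\Big(1+\frac{a|X_1|}{1-a}\Big)^{-\kappa-1}\Big]=f(0)\Big(1-\frac{2a}{\kappa-1}+o(a)\Big),\qquad a\downarrow0.
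$$
This is less than $f(0)$ for small $a>0$. So \eqref{eq:P} fails, however large $\kappa$ is.
\end{example}

\subsection{Cauchy-concave and Cauchy-convex distributions}

For an even density $f$ and $\sigma>0$, put
$$
\rho_\sigma(u)=f(\sigma\sinh u)\cosh^2u,\qquad u\in\R.
$$
Up to a constant factor, $\rho_\sigma$ is the ratio of $f$ to the Cauchy density with scale $\sigma$, written as a function of $u=\arsinh(x/\sigma)$.

\begin{definition}
An even density $f$ is \emph{Cauchy-concave}, written $f\in\C_+$, if $\rho_\sigma$ is log-concave on $\R$ for some $\sigma>0$. It is \emph{Cauchy-convex}, written $f\in\C_-$, if it is unimodal and $\rho_\sigma$ is positive and log-convex on $\R$ for some $\sigma>0$.
\end{definition}

\begin{proposition}\label{prop:tails}
Every member of $\C_+$ is unimodal, and has a finite mean unless it is a Cauchy density. Every member of $\C_-$ satisfies $\E|X|=\infty$.
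\end{proposition}
\begin{proof}
We have $\E|X|=\sigma^2\int_\R|\tanh u|\,\rho_\sigma(u)\dd u$. An even log-concave function decreases in $|u|$, and it decays at least exponentially unless it is constant. An even log-convex function increases in $|u|$.
\end{proof}

\begin{example}[Student $t$ distribution]\label{ex:t}
Here $f(x)\propto(1+x^2/\nu)^{-(\nu+1)/2}$. With $\sigma=\sqrt\nu$ we get $\rho_\sigma(u)\propto(\cosh u)^{1-\nu}$. Since $\log\cosh$ is convex, $f\in\C_+$ for $\nu\ge1$ and $f\in\C_-$ for $0<\nu\le1$.
\end{example}

\begin{example}[Johnson $S_U$ distribution]
Let $X=\sinh(Z/\delta)$ with $Z$ standard normal. Then $\rho_1(u)\propto e^{-\delta^2u^2/2}\cosh u$, and $(\log\rho_1)''=\cosh^{-2}u-\delta^2$. Hence $f\in\C_+$ for $\delta\ge1$.
\end{example}

\begin{example}[Generalized hyperbolic distribution]\label{ex:GH}
Let $K_\mu$ be the modified Bessel function of the second kind, and let
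$$
f(x)\propto(\delta^2+x^2)^{(\lambda-1/2)/2}K_{\lambda-1/2}\big(a\sqrt{\delta^2+x^2}\big),\qquad a,\delta>0.
$$
Then $f\in\C_+$ for $\lambda\le-1/2$; see Appendix \ref{sec:A}. The case $\lambda=-1/2$ is the symmetric normal inverse Gaussian distribution.
\end{example}

\subsection{Main result}

We need some notation for the level lines of a weighted sum of two variables. Put $x=\sinh(p+q)$ and $y=\sinh(p-q)$. Then $x>y$ exactly when $q>0$, and
\begin{equation}\label{eq:coord}
\frac{1-\varepsilon}2\,x+\frac{1+\varepsilon}2\,y=\sinh p\cosh q-\varepsilon\cosh p\sinh q.
\end{equation}
Replacing $q$ by $-q$ on the half-plane $x<y$ has the same effect as changing the sign of $\varepsilon$. The two halves of the line on which \eqref{eq:coord} equals $t$ are therefore described by
\begin{equation}\label{eq:curve}
\sinh p\cosh q\mp\varepsilon\cosh p\sinh q=t,\qquad q\ge0.
\end{equation}

Fix $t>0$ and $\varepsilon\in[0,1)$. Define the following functions of $q\ge0$:
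\begin{align*}
D&=\sqrt{1+(1-\varepsilon^2)\sinh^2q},& R&=\sqrt{D^2+t^2},\\
A&=\arsinh(t/D),& B&=\artanh(\varepsilon\tanh q).
\end{align*}
Since $\cosh B=(\cosh q)/D$ and $\sinh B=\varepsilon(\sinh q)/D$, the left side of \eqref{eq:curve} equals $D\sinh(p\mp B)$. It is strictly increasing in $p$, and \eqref{eq:curve} has the unique solution
$$
p_\pm(q)=A\pm B.
$$
At this solution, the derivative in $p$ of the left side is $D\cosh A=R$ for both signs. Finally, let
$$
w_\pm(q)=\frac{\sinh q\,\cosh p_\pm(q)}{R\,\big(\cosh^2p_\pm(q)+\sinh^2q\big)},\qquad W_\pm(q)=\int_0^qw_\pm(v)\dd v.
$$
For $q>0$, the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:dom}
0<w_\pm(q)\le\frac1{2R}\le\frac1{2\sqrt{1-\varepsilon^2}\,\cosh q}.
\end{equation}

\begin{lemma}\label{lem:split}
Let $X$ and $Y$ be iid with even density $f$, and write $\rho=\rho_1$. Put
$$
G(\varepsilon)=\p\Big(\frac{1-\varepsilon}2X+\frac{1+\varepsilon}2Y>t\Big),\qquad \Psi(p,q)=\rho(p+q)\rho(p-q),
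$$
and $I_\pm(\varepsilon)=\int_0^\infty\Psi(p_\pm(q),q)\,w_\pm(q)\dd q$. Then, for $0\le\varepsilon_1<\varepsilon_2<1$,
\begin{equation}\label{eq:split}
G(\varepsilon_2)-G(\varepsilon_1)=2\int_{\varepsilon_1}^{\varepsilon_2}\big(I_-(\varepsilon)-I_+(\varepsilon)\big)\dd\varepsilon.
\end{equation}
\end{lemma}
\begin{proof}
The variable $\arsinh X$ has density $\rho(u)/\cosh u$. In the coordinates $(p,q)$, the pair $(X,Y)$ thus has density
$$
\frac{2\Psi(p,q)}{\cosh(p+q)\cosh(p-q)}=\frac{2\Psi(p,q)}{\cosh^2p+\sinh^2q},
$$
which is even in $q$. Splitting according to whether $X>Y$ or $X<Y$, we obtain
$$
G(\varepsilon)=\int_0^\infty\Big(\int_{p_+(q)}^\infty+\int_{p_-(q)}^\infty\Big)\frac{2\Psi(p,q)}{\cosh^2p+\sinh^2q}\dd p\dd q.
$$
Differentiating \eqref{eq:curve} in $\varepsilon$ gives $\partial p_\pm/\partial\varepsilon=\pm\cosh p_\pm\sinh q/R$. For fixed $q>0$, use $\varepsilon$ as the variable of integration between the two positions of $p_\pm(q)$, and apply Tonelli's theorem. As $\varepsilon$ goes from $\varepsilon_1$ to $\varepsilon_2$, the first half loses the mass $2\int_{\varepsilon_1}^{\varepsilon_2} I_+\dd\varepsilon$ and the second gains the mass $2\int_{\varepsilon_1}^{\varepsilon_2} I_-\dd\varepsilon$. Both are probabilities, hence finite.
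\end{proof}

The next lemma matches the two halves at equal Cauchy mass. It shows that a point of the first half always lies farther from the origin than its partner, in both coordinates.

\begin{lemma}\label{lem:match}
Let $t>0$ and $\varepsilon\in(0,1)$. Then $W_+(\infty)=W_-(\infty)<\infty$. If $q,\tilde q>0$ satisfy $W_+(q)=W_-(\tilde q)$, then
$$
\tilde q\le q\qquad\text{and}\qquad|p_-(\tilde q)|\le p_+(q).
$$
\end{lemma}
\begin{proof}
By \eqref{eq:dom}, $W_\pm(\infty)$ is finite and continuous in $\varepsilon$. Apply Lemma \ref{lem:split} to the standard Cauchy density. Then $\Psi$ is a positive constant and $G$ does not depend on $\varepsilon$. Hence $W_+(\infty)=W_-(\infty)$ for all $\varepsilon$. Below we use twice the identity
\begin{equation}\label{eq:id}
\frac{a}{a^2+z^2}-\frac{b}{b^2+z^2}=\frac{(a-b)(z^2-ab)}{(a^2+z^2)(b^2+z^2)}.
\end{equation}

\emph{Step 1: $\tilde q\le q$.} We compare the two halves at the same value of $q>0$. Let $s=\sinh q$ and $c_\pm=\cosh(A\pm B)$. Since $A,B>0$, we have $c_+>c_-$. Moreover,
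$$
c_+c_-=\cosh^2B+\sinh^2A=\frac{1+s^2+t^2}{1+(1-\varepsilon^2)s^2}.
$$
By \eqref{eq:id}, $w_+-w_-$ has the sign of $s^2-c_+c_-$, which is the sign of $(1-\varepsilon^2)s^4-1-t^2$. So $W_+-W_-$ first decreases and then increases. It vanishes at $0$ and at $\infty$, and therefore $W_+\le W_-$. Now $W_-(\tilde q)=W_+(q)\le W_-(q)$, and $W_-$ is strictly increasing, so $\tilde q\le q$.

\emph{Step 2: $-p_-(\tilde q)\le p_+(q)$.} As $B$ is increasing and $A>0$, Step 1 gives
$$
-p_-(\tilde q)<B(\tilde q)\le B(q)<p_+(q).
$$

\emph{Step 3: $p_-(\tilde q)\le p_+(q)$.} From $p_->-B$ we get $\tanh p_-\tanh q>-\varepsilon$. Differentiating \eqref{eq:curve} in $q$ then gives
$$
p_-'=-\frac{\sinh p_-\sinh q+\varepsilon\cosh p_-\cosh q}{R}<0.
$$
So $p_-$ decreases from $p_-(0)=r_1:=\arsinh t$. If $p_+(q)\ge r_1$, we are done.

Suppose that $p_+(q)<r_1$, and put $r_0=\artanh\varepsilon$. If $0<r<r_1$ and $r\le r_0$, then for every $v\ge0$,
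$$
\sinh r\cosh v-\varepsilon\cosh r\sinh v\le e^{-v}\sinh r<t,
$$
so $r$ is not a value of $p_+$. As $p_+>0$, it follows that $p_+(q)\in(r_0,r_1)$.

We now compare the two halves at the same value $r\in(r_0,r_1)$ of $p$. Define $\Delta\in(0,t)$ and $\gamma>\beta>0$ by
$$
\Delta^2=(1-\varepsilon^2)\sinh^2r-\varepsilon^2,\qquad\cosh\beta=\frac{\sinh r}\Delta,\qquad\cosh\gamma=\frac t\Delta.
$$
Then $\sinh\beta=\varepsilon(\cosh r)/\Delta$, and \eqref{eq:curve} with $p=r$ reads $\Delta\cosh(q\mp\beta)=t$. Its only positive solution is $q_\pm(r)=\gamma\pm\beta$. Let
$$
H(r)=W_+(q_+(r))-W_-(q_-(r)),\qquad r\in(r_0,r_1).
$$
We claim that $H\ge0$.

As $r\downarrow r_0$ we have $q_+(r)\to\infty$, and as $r\uparrow r_1$ we have $q_-(r)\to0$. Since $W_+(\infty)=W_-(\infty)$, the lower limit of $H$ is non-negative at both endpoints. Differentiating \eqref{eq:curve} in $r$ gives $q_\pm'=-R(q_\pm)/(\Delta\sinh\gamma)$. Hence, with $s_\pm=\sinh q_\pm(r)$,
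$$
H'(r)=-\frac{\cosh r}{\Delta\sinh\gamma}\Big(\frac{s_+}{s_+^2+\cosh^2r}-\frac{s_-}{s_-^2+\cosh^2r}\Big).
$$
Since $s_+>s_-$, identity \eqref{eq:id} shows that $H'(r)$ has the sign of
$$
s_+s_--\cosh^2r=\cosh^2\gamma-\cosh^2\beta-\cosh^2r=\frac{t^2-\sinh^2r}{(1-\varepsilon^2)\sinh^2r-\varepsilon^2}-\cosh^2r.
$$
The last expression is strictly decreasing on $(r_0,r_1)$. So $H'$ changes sign at most once, from positive to negative, and the claim follows.

Take $r=p_+(q)$, so that $q_+(r)=q$. Then $W_-(\tilde q)=W_+(q)\ge W_-(q_-(r))$, and hence $\tilde q\ge q_-(r)$. As $p_-$ is decreasing, $p_-(\tilde q)\le p_-(q_-(r))=r=p_+(q)$.
\end{proof}

\begin{theorem}\label{thm:main}
Every $f\in\C_+$ has property \eqref{eq:P}. Every $f\in\C_-$ has property {\rm(RP)}.
\end{theorem}
\begin{proof}
By scaling we may take $\sigma=1$. In both cases $f$ is unimodal, so by Proposition \ref{prop:basic} it suffices to treat $n=2$. After normalizing and, if needed, exchanging the two variables, we can write
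$$
\theta=\Big(\frac{1-\varepsilon_1}2,\frac{1+\varepsilon_1}2\Big),\qquad\eta=\Big(\frac{1-\varepsilon_2}2,\frac{1+\varepsilon_2}2\Big),\qquad0\le\varepsilon_1\le\varepsilon_2\le1.
$$
The sums are symmetric. We must therefore show, for each $t>0$, that the function $G$ of Lemma \ref{lem:split} is increasing if $f\in\C_+$ and decreasing if $f\in\C_-$. Since $G$ is continuous at $1$, it is enough to work on $[0,1)$.

Let $f\in\C_+$. As $\rho$ is even, $\Psi(p,q)=\rho(p+q)\rho(p-q)$ is even in each variable separately. It is also log-concave, so it is decreasing in $|p|$ and in $|q|$. Fix $\varepsilon\in(0,1)$ and let $m=W_+(\infty)=W_-(\infty)$. For $v\in(0,m)$, put $q(v)=W_+^{-1}(v)$ and $\tilde q(v)=W_-^{-1}(v)$. Lemma \ref{lem:match} gives
$$
I_+(\varepsilon)=\int_0^m\Psi\big(p_+(q(v)),q(v)\big)\dd v\le\int_0^m\Psi\big(p_-(\tilde q(v)),\tilde q(v)\big)\dd v=I_-(\varepsilon).
$$
By \eqref{eq:split}, $G$ is increasing.

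If $f\in\C_-$, then $\Psi$ is log-convex and hence increasing in $|p|$ and in $|q|$. The last inequality is reversed, and $G$ is decreasing.
\end{proof}

\begin{remark}
\cite{Pro65} matches the two halves of the level line by reflection in the point $(t,t)$, and \cite{CHSZ25} match them at equal values of the smaller variable. For the Cauchy distribution the two halves cancel exactly, so a pointwise comparison can hold only under a matching that preserves Cauchy mass. This dictates the choice in Lemma \ref{lem:match}.
\end{remark}

\subsection{Some closure properties of $\C_+$ and $\C_-$}

\begin{proposition}\label{prop:closure}
\begin{enumerate}[{\rm(i)}]
\item Let $f\in\C_+$, and let $g$ be even and log-concave with $\int fg>0$. Then the density proportional to $fg$ is in $\C_+$.
\item If $f\in\C_+$ and $b\ge1$, then the density proportional to $f^b$ is in $\C_+$.
\item A finite mixture of members of $\C_-$ with a common $\sigma$ is in $\C_-$.
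\end{enumerate}
\end{proposition}
\begin{proof}
The function $-\log g$ is convex and increasing on $\R_+$, and $|\sinh u|$ is convex. So $g(\sigma\sinh u)$ is log-concave, which gives (i). In (ii), $\rho_\sigma$ is replaced by a multiple of $\rho_\sigma^b(\cosh u)^{2-2b}$. Part (iii) holds because sums of log-convex functions are log-convex.
\end{proof}

By (i), truncated and exponentially tempered Student $t$ distributions with $\nu\ge1$ have property \eqref{eq:P}. Also, if $g$ is an even log-concave density, then the density proportional to $g(x)/(1+x^2/\sigma^2)$ is in $\C_+$ and tends to $g$ as $\sigma\to\infty$. Theorem \ref{thm:main} thus contains Proschan's theorem. Further examples arise by convolution, using Proposition \ref{prop:basic} (iii).

\section{L\'evy processes}\label{sec:3}

Returns over different horizons are often modelled by a L\'evy process, and it is then natural to ask for \eqref{eq:P} at every horizon. Let $(L_s)_{s\ge0}$ be a symmetric real L\'evy process with Gaussian variance $v\ge0$ and L\'evy measure $\Pi$. Put
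$$
h(y)=\Pi\big((1/y,\infty)\big)\quad\text{for }y>0,\qquad h(0)=0.
$$
The function $h$ is increasing, left-continuous, and continuous at $0$. The following result is modelled on the theorem of \cite{CHSZ25} for compound Poisson sums, with convexity in place of concavity.

\begin{theorem}\label{thm:levy}
The distribution of $L_s$ has property \eqref{eq:P} for every $s>0$ if and only if $h$ is convex. Equivalently, $\Pi$ has a density $\pi$ such that $x^2\pi(x)$ is decreasing on $(0,\infty)$.
\end{theorem}
\begin{proof}
The two conditions are equivalent because $h'(1/x)=x^2\pi(x)$.

Suppose that $h$ is convex. Multiplying $v$ and $\Pi$ by $s$, we may take $s=1$. Let $X_1,\dots,X_n$ be independent copies of $L_1$, and let $0\ne\theta\preceq\eta$. We can write $\sum_i\theta_iX_i$ in distribution as $N_\theta+J_\theta$, with independent terms. Here $N_\theta$ is centered normal with variance $v\sum_i\theta_i^2$, and $J_\theta$ is symmetric and infinitely divisible, with no Gaussian part and with L\'evy tail
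$$
\Lambda_\theta(x)=\sum_{i=1}^nh(\theta_i/x),\qquad x>0.
$$
Convexity gives $N_\theta\lep N_\eta$ and $\Lambda_\theta\le\Lambda_\eta$. We may assume $\Pi\ne0$. Then $\Lambda_\theta$ is convex and decreasing, with $\Lambda_\theta(0+)=\infty$.

For $M>0$, let $\Lambda_\theta^M$ be the greatest convex function on $\R_+$ below $\min(\Lambda_\theta,M)$. Its graph follows a supporting line of $\Lambda_\theta$ from the point $(0,M)$ until it meets the graph of $\Lambda_\theta$, and then follows that graph. Thus $\Lambda_\theta^M/(2M)$ is the right tail of a symmetric unimodal distribution, and $\Lambda_\theta^M\le\Lambda_\eta^M$. Let $J_\theta^M$ be the compound Poisson variable with rate $2M$ and this jump distribution. Conditioning on the number of jumps and replacing the jumps one at a time, Proposition \ref{prop:basic} (i) gives $J_\theta^M\lep J_\eta^M$. Both variables are symmetric unimodal.

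As $M\to\infty$, the L\'evy density of $J_\theta^M$ increases to that of $J_\theta$, so $J_\theta^M\to J_\theta$ in distribution, and likewise for $\eta$. Hence $J_\theta\lep J_\eta$, and both are symmetric unimodal. Two more applications of Proposition \ref{prop:basic} (i) give $N_\theta+J_\theta\lep N_\eta+J_\eta$.

Conversely, suppose that \eqref{eq:P} holds for all $s$. Let $L'$ be an independent copy of $L$. If $y_1,y_2>0$ are continuity points of $h$, then by \citet[Corollary 8.9]{Sat99},
$$
\lim_{s\downarrow0}\frac1s\,\p(y_1L_s+y_2L_s'>1)=h(y_1)+h(y_2).
$$
Comparing $(y_1,y_2)$ with the vector whose two entries equal $\bar y=(y_1+y_2)/2$, we get $2h(\bar y)\le h(y_1)+h(y_2)$ whenever all three are continuity points. For general $y_1$ and $y_2$, apply this to $cy_1$ and $cy_2$, and let $c\uparrow1$ outside a countable set. A monotone midpoint convex function is convex.
\end{proof}

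For example, if $\pi(x)\propto|x|^{-1-Y}e^{-a|x|}$ with $a>0$ and $Y<2$, then \eqref{eq:P} holds at all horizons exactly when $Y\ge1$. These are the symmetric tempered stable processes. For $Y<1$ the property fails at some horizons, although all moments are finite.

\section{Student $t$ distributions}\label{sec:4}

Theorem \ref{thm:main} gives a complete answer for the Student $t$ family.

\begin{theorem}\label{thm:t}
The Student $t$ distribution with $\nu>0$ degrees of freedom has property \eqref{eq:P} if and only if $\nu\ge1$, and property {\rm(RP)} if and only if $\nu\le1$.
\end{theorem}
\begin{proof}
Sufficiency follows from Example \ref{ex:t} and Theorem \ref{thm:main}. The tails are regularly varying with index $-\nu$, so
$$
\lim_{t\to\infty}\frac{\p(|X_1+X_2|/2>t)}{\p(|X_1|>t)}=2^{1-\nu}.
$$
This rules out \eqref{eq:P} for $\nu<1$ and (RP) for $\nu>1$.
\end{proof}

In particular, for $\nu\ge1$ the sample mean is the most peaked of all convex combinations of the sample, and its peakedness increases with the sample size. For $\nu\le1$ it is the least peaked, and its peakedness decreases.

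\begin{remark}\label{rem:notstable}
For $\nu>1$, the Student $t$ distribution is not a convolution of log-concave and stable distributions. Its characteristic function is of order $|\xi|^{(\nu-1)/2}e^{-\sqrt\nu|\xi|}$ at infinity, which excludes a stable factor of index above one. Its finite mean excludes a stable factor of index at most one, and its power tails exclude log-concavity.
\end{remark}

For $\nu\ge2$ we can drop the assumption of identical distributions and obtain convexity in the weights. As in \cite{CHSZ25}, the concavity assumption is placed on a reciprocal, here the reciprocal of a random variance. We use two classical results.
\begin{itemize}
\item Marginals of log-concave functions are log-concave \citep{Pre73}.
\item If $F:\R^d\to\R_+$ is even and log-concave with $0<\int F<\infty$, then $z\mapsto\big(\int_0^\infty F(rz)\dd r\big)^{-1}$ is a norm on $\R^d$ \citep[Theorem 5]{Bal88}.
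\end{itemize}

\begin{theorem}\label{thm:norm}
Let $X=\sum_{j=1}^mZ_j/\sqrt{E_j}$, where all terms $Z_j$ and $E_j$ are independent. Each $Z_j$ is a centered Gaussian vector in $\R^n$ with covariance matrix $\Sigma_j$, and $\sum_j\Sigma_j$ is positive definite. Each $E_j$ is positive, and is either constant or has a log-concave density. Then $\theta\mapsto\VaR_\alpha(\theta^\top X)$ is a norm on $\R^n$ for every $\alpha\in(1/2,1)$.

In particular, this holds if $X_1,\dots,X_n$ are independent, centered Student $t$ variables with arbitrary scales and with degrees of freedom $\nu_1,\dots,\nu_n\ge2$.
\end{theorem}
\begin{proof}
Let $Q(x,e)=\sum_jx^\top\Sigma_jx/e_j$ for $x\in\R^n$ and $e\in(0,\infty)^m$. Each term is a sum of squares of linear forms divided by $e_j$, so $Q$ is jointly convex. By Pr\'ekopa's theorem, with $E=(E_1,\dots,E_m)$, the function
$$
g(x)=\p\big(Q(x,E)\le1\big)
$$
is log-concave. It is even, and tends to $1$ at the origin and to $0$ at infinity. A log-concave function that vanishes at infinity decays exponentially, so $0<\int g<\infty$.

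Let $\varphi$ be the standard normal density. Given $E$, the variable $\theta^\top X$ is centered normal with variance $Q(\theta,E)$. Therefore
$$
\p(|\theta^\top X|\le1)=\int_0^\infty2\varphi(r)g(r\theta)\dd r.
$$
Apply Ball's theorem to $F(x,s)=2g(x)\varphi(s)$ on $\R^{n+1}$, and restrict the resulting norm to the points $(\theta,1)$. It follows that $1/\p(|\theta^\top X|\le1)$ is convex in $\theta$. By symmetry of $\theta^\top X$,
$$
\{\theta:\VaR_\alpha(\theta^\top X)\le1\}=\{\theta:\p(|\theta^\top X|\le1)\ge2\alpha-1\},
$$
and this set is convex. The function $\VaR_\alpha(\theta^\top X)$ is also even, positively homogeneous, and positive for $\theta\ne0$. Hence it is a norm.

For the last statement, let $Z_j$ be supported on the $j$th coordinate axis and let $E_j$ be distributed as $\chi^2_{\nu_j}/\nu_j$. This gamma distribution has shape parameter $\nu_j/2\ge1$, so its density is log-concave.
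\end{proof}

Theorem \ref{thm:norm} also covers factor models with independent multivariate $t$ factors, each with at least two degrees of freedom, and Gaussian noise. In such models VaR is subadditive over all long and short positions, and the chance constraint $\p(\theta^\top X\le c)\ge\alpha$ defines a convex set of portfolios.

\section{Concluding remarks}\label{sec:5}

We have extended Proschan's inequality from log-concave densities to a class that reaches the Cauchy distribution, and proved the reverse inequality for a class on the other side of it. For Student $t$ risks, the threshold $\nu=1$ suggested by the far tail is the exact threshold at every confidence level above $1/2$. Three questions remain.

First, for iid Student $t$ risks and $n\ge2$, the statement that $\VaR_\alpha$ is a norm for all $\alpha\in(1/2,1)$ is true for $\nu\ge2$ by Theorem \ref{thm:norm}. It is true for $\nu=1$, where VaR is a multiple of the $\ell_1$ norm, and false for $\nu<1$ by the proof of Theorem \ref{thm:t}. We expect it to be true for $1<\nu<2$, but in this range we have proved only Schur-convexity.

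Second, Theorem \ref{thm:levy} gives a necessary and sufficient condition only when \eqref{eq:P} is required at all horizons. We do not know a characterization for a single distribution.

Third, the map $u\mapsto(\sinh u,\cosh u)$ parametrizes the hyperbolic line by arc length. This suggests asking whether the multivariate theorem of \cite{OT88} extends to even densities whose ratio to the multivariate Cauchy density is log-concave along hyperbolic geodesics.

\appendix
\section{The generalized hyperbolic distribution}\label{sec:A}

We verify Example \ref{ex:GH}. Let $\mu=1/2-\lambda\ge1$ and $k(z)=z^\mu K_\mu(z)$. Since $K_{-\mu}=K_\mu$,
$$
\rho_\delta(u)\propto(\cosh u)^{2-2\mu}\,k(a\delta\cosh u).
$$
The first factor is log-concave. For the second, the standard integral formula for $K_\mu$ gives
$$
k(e^y)=2^{\mu-1}\int_\R\exp\Big(\mu w-e^w-\tfrac14e^{2y-w}\Big)\dd w.
$$
The exponent is jointly concave in $(y,w)$ and decreasing in $y$. By Pr\'ekopa's theorem, $\log k(e^y)$ is concave and decreasing. Composing it with the convex function $y=\log(a\delta\cosh u)$ gives a concave function of $u$. Hence $f\in\C_+$.

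\end{document}
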